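\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Badly approximable complex numbers without convergents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hines states that a complex irrational is badly approximable over a Euclidean imaginary quadratic field exactly when its nearest integer continued fraction has bounded partial quotients. We prove this from one elementary inequality, which controls the effect of $x\mapsto1/x$ on the quality of a rational approximation. The proof uses no convergents, treats the five fields at once, and improves Hines's explicit constant.

We also include short proofs, along known lines, of the accompanying results on circles of badly approximable numbers.
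\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be an imaginary quadratic field with ring of integers $\OO$. A complex number $z$ is \textit{badly approximable} over $K$ if, for some $C'>0$,
$$
|z-p/q|\geq C'/|q|^2\qquad\text{for all } p,q\in\OO,\ q\neq0.
$$
When $\OO$ is Euclidean, every $z\notin K$ has a nearest integer continued fraction $[a_0;a_1,a_2,\ldots]$, a construction going back to A. Hurwitz \cite{Hur}. Hines \cite[Theorem 1]{Hi1} proved that $z$ is badly approximable if and only if the $a_n$ are bounded, and that a bound $|a_n|\leq\beta$ yields an explicit $C'$ of order $\beta^{-2}$. For $\Q(\sqrt{-1})$ see also \cite{Hen} and \cite{GR}, and for $\Q(\sqrt{-3})$ see \cite{Da}.

The proofs known to us go through the convergents $p_n/q_n$ and have two stages. First $|q_n(q_nz-p_n)|$ is estimated from above and below. Then arbitrary fractions are compared with convergents. In \cite{Hi1} the second stage is a best approximation lemma. It rests on constants computed by Lakein \cite{La} and on the monotonicity of $|q_n|$, which is checked field by field using forbidden strings of digits. Martin \cite{Ma} avoids this case analysis, and treats non-Euclidean fields as well. His second stage is a Legendre-type theorem, saying that every sufficiently good approximation is a convergent. Park \cite{Pa} likewise obtains the characterization together with a Legendre-type theorem. Other kinds of expansions are considered by Dani and Sahasrabudhe \cite{DS1}.

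The main purpose of this note is to give a proof with neither stage. If $p/q$ is a good approximation to a remainder $x$, then $q/p$ approximates $1/x$ and has a smaller denominator. The qualities of these two approximations differ by at most a fixed multiple of $1/|p|-1/|q|$ (Lemma \ref{lemma:inv}). Such errors telescope, so each direction of the theorem becomes an induction of a few lines. We obtain the following.
\begin{itemize}
\item{\textbf{(Theorem \ref{thm:main})}}
For Euclidean $K$, a number $z\notin K$ is badly approximable if and only if its partial quotients are bounded. If $|a_n|\leq\beta$, one can take an explicit $C'=1/(\beta+O(1))$, which is always larger than the constant of \cite{Hi1}.
\end{itemize}
Carrying a given fraction through the steps of the algorithm is a familiar device in proofs of Legendre-type theorems (cf. \cite{Pa}). What we add is the telescoping inequality, which makes it unnecessary to identify the good approximations at all.

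A secondary purpose is to recover the results of \cite{Hi1} on circles, again without convergents.
\begin{itemize}
\item{\textbf{(Theorem \ref{thm:forms})}}
The remainders of a point on a $K$-rational circle lie on finitely many circles and lines. They obey explicit bounds if the circle has no $K$-rational point.
\item{\textbf{(Theorem \ref{thm:circles}, Corollary \ref{cor:alg})}}
Over any imaginary quadratic field, all points of a $K$-rational circle with no $K$-rational point are badly approximable. This gives algebraic examples of every even degree.
\end{itemize}
We claim no new idea in this second part. Following a circle one step at a time is the method of Bosma and Gruenewald \cite{BG} for $\Q(\sqrt{-1})$. The proof of Theorem \ref{thm:circles} is the Liouville-type argument of Hines \cite{Hi2} with the constants written out. See also \cite{DS2}.

\section*{Nearest integer continued fractions and the effect of one inversion}

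Let $K=\Q(\sqrt{-d})$ with $d=1,2,3,7,11$. Every complex number lies within distance $\rho<1$ of $\OO$, where $\rho^2=\frac12,\frac34,\frac13,\frac47,\frac9{11}$ respectively. Given $z\in\C\setminus K$, rounding to a nearest integer (with ties broken in any way) defines the partial quotients $a_n\in\OO$ and the remainders $z_n\in\C\setminus K$:
\begin{equation}\label{eq:cf}
z=a_0+z_0,\qquad \frac1{z_n}=a_{n+1}+z_{n+1},\qquad |z_n|\leq\rho\qquad(n\geq0).
\end{equation}
The proof of Theorem \ref{thm:main} uses only \eqref{eq:cf} and the fact that $|q|^2$ is a positive integer for nonzero $q\in\OO$. We set
$$
\lambda=\frac{2}{1-\rho}.
$$

For $x\in\C\setminus K$ and $p,q\in\OO$ with $q\neq0$, not necessarily coprime, we measure the quality of $p/q$ as an approximation to $x$ by
$$
R_x(p,q)=\frac{1}{|q(qx-p)|}.
$$
Thus $x$ is badly approximable if and only if $R_x$ is bounded. Translation by $a\in\OO$ changes neither the quality nor the denominator:
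\begin{equation}\label{eq:trans}
R_{x+a}(p,q)=R_x(p-aq,q).
\end{equation}
Inversion is handled by the following lemma.

\begin{lemma}\label{lemma:inv}
Let $x\in\C\setminus K$ with $|x|\leq\rho$, and let $p,q\in\OO$ with $p\neq0$. Suppose that $R_{1/x}(q,p)>\lambda$, or that $q\neq0$ and $R_x(p,q)>\lambda$. Then $|q|>|p|$ and
$$
\bigl|R_x(p,q)-R_{1/x}(q,p)\bigr|\leq\frac{\lambda}{|p|}-\frac{\lambda}{|q|}.
$$
\end{lemma}
\begin{proof}
Put $e=qx-p$. The two qualities are $|x|/|pe|$ and, when $q\neq0$, $1/|qe|$. Each is at most $1/|e|$, so either hypothesis gives $|e|<1/\lambda<1$. As $|p|\geq1$, this forces $q\neq0$. From $|p|\leq\rho|q|+|e|$ we get
$$
|q|-|p|\geq(1-\rho)|q|-|e|\geq\frac2\lambda-\frac1\lambda=\frac1\lambda.
$$
Therefore
$$
\left|\frac1{|qe|}-\frac{|x|}{|pe|}\right|
=\frac{\bigl||p|-|qx|\bigr|}{|pqe|}
\leq\frac1{|pq|}
\leq\frac{\lambda(|q|-|p|)}{|pq|}
=\frac{\lambda}{|p|}-\frac{\lambda}{|q|}.
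$$
\end{proof}

\section*{Badly approximable numbers over the Euclidean fields via two inductions}

\begin{theorem}\label{thm:main}
For $z\in\C\setminus K$, put $\mu=\sup_{p,q}R_z(p,q)$ and $\nu=\sup_{n\geq0}1/|z_n|$, allowing the value $\infty$. Then
$$
\mu\leq\lambda+\max\{\lambda,\nu\},\qquad \nu\leq\lambda+\max\{\lambda,\mu\}.
$$
Consequently the following are equivalent: $z$ is badly approximable; the remainders $z_n$ are bounded away from zero; the partial quotients $a_n$ are bounded. If $|a_n|\leq\beta$ for $n\geq1$, then $|z-p/q|\geq C'/|q|^2$ for all $p,q\in\OO$, $q\neq0$, with
$$
C'=\frac1{\lambda+\max\{\lambda,\beta+\rho\}}.
$$
\end{theorem}
\begin{proof}
By \eqref{eq:trans}, $\mu$ is also the supremum of $R_{z_0}$.

For the first inequality, assume that $N=\max\{\lambda,\nu\}$ is finite. We show that
\begin{equation}\label{eq:down}
R_{z_n}(p,q)\leq N+\lambda-\frac{\lambda}{|q|}\qquad\text{for all } n \text{ and } p,
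\end{equation}
by strong induction on the positive integer $|q|^2$. The right side is at least $N$. So \eqref{eq:down} holds if $R_{z_n}(p,q)\leq\lambda$, and it holds if $p=0$, since $R_{z_n}(0,q)=1/|q^2z_n|\leq\nu$. In the remaining case Lemma \ref{lemma:inv} gives $0<|p|<|q|$. By \eqref{eq:trans} and the inductive hypothesis,
$$
R_{1/z_n}(q,p)=R_{z_{n+1}}(q-a_{n+1}p,\,p)\leq N+\lambda-\frac{\lambda}{|p|}.
$$
By the lemma, $R_{z_n}(p,q)$ exceeds the left side by at most $\lambda/|p|-\lambda/|q|$. This proves \eqref{eq:down}, and taking $n=0$ gives $\mu\leq N+\lambda$.

For the second inequality, assume that $M=\max\{\lambda,\mu\}$ is finite. We show that
\begin{equation}\label{eq:up}
R_{z_n}(p,q)\leq M+\frac{\lambda}{|q|}\qquad\text{for all } p \text{ and all } q\neq0,
\end{equation}
by induction on $n$. The case $n=0$ is clear. Assume \eqref{eq:up} for $n$, and let $p,q\in\OO$ with $p\neq0$. Either $R_{1/z_n}(q,p)\leq\lambda$, or Lemma \ref{lemma:inv} gives $q\neq0$ and
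$$
R_{1/z_n}(q,p)\leq R_{z_n}(p,q)+\frac{\lambda}{|p|}-\frac{\lambda}{|q|}.
$$
In both cases $R_{1/z_n}(q,p)\leq M+\lambda/|p|$. By \eqref{eq:trans}, this is \eqref{eq:up} for $n+1$. Taking $(p,q)=(0,1)$ in \eqref{eq:up} gives $1/|z_n|\leq M+\lambda$ for every $n$.

The remaining assertions follow because $|a_{n+1}|$ and $1/|z_n|$ differ by at most $\rho$.
\end{proof}

To confirm that nothing in \cite[Theorem 1]{Hi1} is lost, we compare constants. The constant there is $1/P$, where $P=\alpha(\beta+1)(\beta+\rho+1)$ and $\alpha$ is as in the table.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$d$&$1$&$2$&$3$&$7$&$11$\\
\hline
$\alpha$&$2.41\ldots$&$9.08\ldots$&$2$&$3.27\ldots$&$30.51\ldots$\\
\hline
$\lambda$&$6.82\ldots$&$14.92\ldots$&$4.73\ldots$&$8.19\ldots$&$20.94\ldots$\\
\hline
\end{tabular}
\end{center}
We have $a_1\neq0$ because $|1/z_0|>1$. Nor is $a_1$ a unit: since $0$ is a nearest integer to $z_0$, every unit $u$ satisfies $|1/z_0-u|=|z_0-u^{-1}|/|z_0|\geq1$. Hence $\beta\geq\sqrt2$, and so $P>6\alpha>2\lambda$. Also $P>2(\beta+\rho)$. It follows that $P>\lambda+\max\{\lambda,\beta+\rho\}$, that is, $C'>1/P$ in every case.

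The two inequalities of the theorem show in fact that $\mu$ and $\sup_{n\geq1}|a_n|$, when finite, differ by at most $2\lambda+\rho$. So the value of $1/C'$ is optimal up to an additive constant.

\section*{The remainders of points on $K$-rational circles}

A $K$-rational circle or line is the zero set $H(z,1)=0$ of a binary Hermitian form
$$
H(X,Y)=A|X|^2-B\overline{X}Y-\overline{B}X\overline{Y}+C|Y|^2,\qquad \Delta=AC-|B|^2<0,
$$
with $A,C\in\Q$ and $B\in K$. After clearing denominators we may, and from now on do, assume $A,C\in\Z$ and $B\in\OO$. Then $H$ takes values in $\Z$ on $\OO^2$. The form is \textit{anisotropic} if its only zero in $K^2$ is $(0,0)$. The next lemma holds over any imaginary quadratic field.

\begin{lemma}\label{lemma:expand}
If $H(z,1)=0$, $p,q\in\OO$ and $e=qz-p$, then
$$
|H(p,q)|\leq|A||e|^2+2\sqrt{-\Delta}\,|qe|.
$$
\end{lemma}
\begin{proof}
From $0=AH(z,1)=|Az-B|^2+\Delta$ we get $|Az-B|=\sqrt{-\Delta}$. Now use the expansion
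$$
H(qz-e,q)=|q|^2H(z,1)-2\operatorname{Re}\bigl(\overline{e}q(Az-B)\bigr)+A|e|^2.
$$
\end{proof}

Let $K$ be Euclidean and suppose $H(z,1)=0$ with $z\notin K$. Define
$$
H_{-1}=H,\qquad H_n(X,Y)=H_{n-1}(a_nX+Y,X)\qquad(n\geq0),
$$
and write $A_n,B_n,C_n$ for the coefficients of $H_n$. These substitutions lie in $GL_2(\OO)$. So each $H_n$ is integral of determinant $\Delta$, and is anisotropic if $H$ is. By \eqref{eq:cf} and induction,
$$
H_n(1/z_n,1)=|z_n|^{-2}H_{n-1}(a_n+z_n,1)=0.
$$

\begin{theorem}\label{thm:forms}
Only finitely many forms occur among the $H_n$. If $H$ is anisotropic, then for all $n\geq0$,
$$
|a_{n+1}|-\rho\leq\frac1{|z_n|}\leq\sqrt{-\Delta}+\sqrt{\eta-\Delta},
\qquad\text{where }\eta=\max\left\{|A|,\frac{2\rho\sqrt{-\Delta}}{1-\rho^2}\right\}.
$$
\end{theorem}
\begin{proof}
We have $A_n=H_{n-1}(a_n,1)$. Lemma \ref{lemma:expand}, applied to $H_{n-1}$ and its zero $a_n+z_n$, gives
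\begin{equation}\label{eq:rec}
|A_n|\leq|A_{n-1}||z_n|^2+2\sqrt{-\Delta}\,|z_n|.
\end{equation}
Since $\eta\rho^2+2\rho\sqrt{-\Delta}\leq\eta$, induction shows that $|A_n|\leq\eta$ for all $n$. Then $C_n=A_{n-1}$ and $|B_n|^2=A_nC_n-\Delta$ are bounded too, which proves finiteness.

If $H$ is anisotropic, then $|A_n|\geq1$. By \eqref{eq:rec}, the number $t=1/|z_n|$ satisfies $t^2\leq\eta+2t\sqrt{-\Delta}$, which gives the upper bound. The lower bound is immediate from \eqref{eq:cf}.
\end{proof}

\section*{Badly approximable circles over arbitrary imaginary quadratic fields via Liouville's argument}

From here on $K$ is any imaginary quadratic field, and $R_z$ is defined as before.

\begin{theorem}\label{thm:circles}
If $H$ is anisotropic and $H(z,1)=0$, then $z$ is badly approximable over $K$. More precisely, for all $p,q\in\OO$ with $q\neq0$,
$$
R_z(p,q)\leq\sqrt{-\Delta}+\sqrt{|A|/|q|^2-\Delta}.
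$$
\end{theorem}
\begin{proof}
Anisotropy gives $z\notin K$ and $|H(p,q)|\geq1$. By Lemma \ref{lemma:expand}, the number $t=R_z(p,q)$ satisfies $t^2\leq|A|/|q|^2+2t\sqrt{-\Delta}$, and the bound follows.
\end{proof}

For example, take $H=|X|^2-3|Y|^2$ over $\Q(\sqrt{-1})$. Every $z$ with $|z|^2=3$ satisfies
$$
|q(qz-p)|\geq\frac1{\sqrt3+\sqrt{3+|q|^{-2}}}\geq2-\sqrt3.
$$
As $|q|\to\infty$ the middle term tends to $1/(2\sqrt3)$, the value observed numerically in \cite{Hi1}.

\section*{Badly approximable algebraic numbers of every even degree}

\begin{cor}\label{cor:alg}
Let $t\in K$, let $n$ be a positive rational number which is not a norm from $K$, and let $u\in[-2,2]$. Then
$$
z=t+\sqrt n\cdot\frac{u\pm\sqrt{u^2-4}}2
$$
is badly approximable over $K$. These numbers include algebraic numbers of every even degree over $\Q$.
\end{cor}
\begin{proof}
The form $|X-tY|^2-n|Y|^2$ is anisotropic and vanishes at $(z,1)$, so Theorem \ref{thm:circles} applies to an integral multiple of it.

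Given $m\geq1$, take $t=0$, take for $n$ a rational prime inert in $K$, and take $u=2^{1/m}/\sqrt n$. Then $z$ is a non-real root of $X^2-2^{1/m}X+n$. The field $\Q(z)$ contains $z+n/z=2^{1/m}$, so it is a quadratic extension of the real field $\Q(2^{1/m})$ and has degree $2m$ over $\Q$.
\end{proof}

\end{document}
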